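\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newcommand{\Div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\dt}{\partial_t}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}
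\title[Strong and weak solutions of a two-phase flow model with surfactants]{Well-posedness for Rough Data and Global Weak Solutions of a Diffuse Interface Model with Surfactants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Model C of Garcke, Lam, and Stinner for two-phase flows with a soluble surfactant in a bounded domain of dimension $d=2,3$, with unmatched densities and variable mobility. We prove local existence, uniqueness and Lipschitz dependence of strong solutions when the initial velocity, phase field and surfactant potential lie in $W^{a,d}\times C^{1+a}\times C^a$, for arbitrarily small $a>0$. Lipschitz dependence fails for $a=0$. Solutions starting near a strict local minimizer of the energy are global. This extends a theorem of Abels and Chen on constant density and mobility with phase field and potential in $H^3\times H^2$. We also determine the compatibility condition that their solution class requires. Finally, for Fickian diffusion and a class of free energies whose surface tension is bounded away from zero, we construct global weak solutions for arbitrary data of finite energy and mass.

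\medskip
\noindent\textbf{Keywords:} Two-phase flows, surfactants, mixed-order system, maximal regularity, weak solutions

\noindent\textbf{AMS-Classification:} 35Q35, 35K59, 35D30, 76D45, 76T06
\end{abstract}
\maketitle

\section{Introduction and main results}

Surfactants collect on the interface between two immiscible fluids and lower its tension. They stabilize emulsions and foams, and an uneven coverage drives Marangoni flows. A soluble surfactant also diffuses through the fluids and is exchanged between bulk and interface. Sharp interface descriptions of this process are locally well-posed \cite{BPS}, but they cease to apply when drops merge or break up. Diffuse interface models are designed to continue through such events.

Garcke, Lam, and Stinner \cite{GLS} derived three such models by adding a surfactant to the model of Abels, Garcke, and Gr\"un \cite{AGG}. Their Model C describes instantaneous adsorption from both fluids. With the interface thickness and a normalization constant absorbed into the constitutive functions, it reads
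\begin{subequations}\label{C}
\begin{align}
\dt(\rho\ve)+\Div(\ve\otimes\bj-2\eta(\varphi)D\ve)+\nabla\pi&=\Div\big(\sigma(q)(\delta\,\mathrm{Id}-\nabla\varphi\otimes\nabla\varphi)\big),\qquad \Div\ve=0,\label{Cv}\\
\dt\varphi+\ve\cdot\nabla\varphi&=\Div(m(\varphi)\nabla\mu),\label{Cphi}\\
\mu&=-\Div(\sigma(q)\nabla\varphi)+f(\varphi,q),\label{Cmu}\\
\dt\beta+\ve\cdot\nabla\beta&=\Div(M\nabla q)\label{Cq}
\end{align}
in $\Omega\times(0,T)$, with the boundary conditions
\begin{equation}\label{Cbc}
\ve=0,\qquad \partial_n\varphi=\partial_n\mu=\partial_nq=0\qquad\text{on }\partial\Omega\times(0,T).
\end{equation}
\end{subequations}
The unknowns are the velocity $\ve$, with symmetric gradient $D\ve$, the pressure $\pi$, the phase field $\varphi$, its chemical potential $\mu$, and the chemical potential $q$ of the surfactant. The density $\rho=\rho(\varphi)$ is affine with slope $\rho'$, and $\bj=\rho\ve-\rho'm(\varphi)\nabla\mu$. The convex bulk and surface free energies $G_1,G_2,\gamma$ determine
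\[
c_i=(G_i')^{-1}(q),\quad c_\Gamma=(\gamma')^{-1}(q),\quad g_i(q)=G_i(c_i)-qc_i,\quad \sigma(q)=\gamma(c_\Gamma)-qc_\Gamma .
\]
Here $c_i,c_\Gamma$ are the concentrations and $\sigma$ is the surface tension. Given a potential $W$, phase fractions $\xi_i$ and mobilities $M_i,M_\Gamma$, one sets
\begin{equation}\label{const}
\begin{aligned}
\delta&=\tfrac12|\nabla\varphi|^2+W(\varphi),& f&=\sigma(q)W'(\varphi)+h,\qquad h=\textstyle\sum_i\xi_i'(\varphi)g_i(q),\\
\beta&=\textstyle\sum_i\xi_i(\varphi)c_i+\delta c_\Gamma,\qquad& M&=\textstyle\sum_i\xi_i(\varphi)M_i(c_i)+\delta M_\Gamma(c_\Gamma).
\end{aligned}
\end{equation}
The energy of a state $U=(\ve,\varphi,q)$ is
\[
E(U)=\int_\Omega\Big(\frac\rho2|\ve|^2+e\Big)dx,\qquad e=\sum_i\xi_i(\varphi)G_i(c_i)+\delta\gamma(c_\Gamma).
\]

The total surfactant density $\beta$ contains $|\nabla\varphi|^2$. This makes the system one of mixed order and obstructs the usual compactness arguments. For this reason Abels, Garcke, Lam, and Weber \cite{AGLW} changed the energy so that $q$ no longer multiplies $|\nabla\varphi|^2$, and global weak solutions of the modified system were obtained in \cite{AGW}. Weak and strong solutions are also known for models in which the surfactant obeys a second Cahn--Hilliard equation \cite{DGW,OGW,GOW}. A coupling like that in \eqref{Cq} occurs in non-isothermal Cahn--Hilliard equations with a temperature dependent gradient coefficient, and is left open in \cite{GGKT}.

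To our knowledge, the only existence theorem for \eqref{C} itself is due to Abels and Chen \cite[Theorem 1.2]{AC}. They take $\rho=m=1$, $p>4$ and
\begin{equation}\label{ACdata}
\ve_0\in(L^2_\sigma,H^2\cap H^1_0\cap L^2_\sigma)_{1-1/p,p},\qquad\varphi_0\in H^3_N,\qquad q_0\in H^2_N,
\end{equation}
with $|\varphi_0|\le1$. The subscript $N$ indicates a vanishing normal derivative. They state local existence and uniqueness in the class
\begin{equation}\label{ACclass}
\begin{gathered}
\ve,q\in W^{1,p}(0,T;L^2)\cap L^p(0,T;H^2),\\
\varphi\in W^{1,p}(0,T;H^1)\cap L^p(0,T;H^3_N)\cap W^{2,p}(0,T;(H^3_N)').
\end{gathered}
\end{equation}
We treat the full model, lower the regularity of the data to every level above $L^d\times C^1\times C^0$, and construct global solutions.

\subsection{Main results}
For strong solutions we need only smoothness and positivity.

\begin{assumption}\label{A1}\leavevmode
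\begin{enumerate}[label=(I.A\arabic*),leftmargin=*]
\item $\Omega\subset\R^d$, $d=2,3$, is a bounded domain of class $C^3$.
\item $J\subset\R$ is an open interval, $0\le W\in C^3(J)$, and $\rho>0$ on $J$.
\item $\eta,m,\xi_1,\xi_2\in C^3(\R)$ satisfy $\eta,m>0$, $\xi_i\ge0$ and $\xi_1+\xi_2=1$.
\item On open subintervals of $(0,\infty)$, the functions $G_i,\gamma$ are $C^3$ with positive second derivatives, and $M_i,M_\Gamma$ are $C^2$ and positive. The ranges of $G_1',G_2',\gamma'$ contain an open interval $I=(q_-,q_+)$ on which $\sigma>0$.
\end{enumerate}
\end{assumption}

Positivity of $\sigma$ and of the mobilities is also used in \cite{AC}. For $\sigma<0$, the linearization of \eqref{Cphi}--\eqref{Cmu} at a constant state is backward parabolic in $\varphi$. We call $U$ \emph{admissible} if $(\varphi,q)(\overline\Omega)\subset J\times I$. Strong solutions are always understood to be admissible. For $0\le a<1$ let
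\[
\cX^a=\big(W^{a,d}(\Omega)^d\cap L^d_\sigma(\Omega)\big)\times C^{1+a}_N(\overline\Omega)\times C^a(\overline\Omega).
\]

\begin{theorem}[Well-posedness of Model C]\label{T1}
Let Assumption \ref{A1} hold. Let $0<a<1/d$, $p>5d/a$ and $\kappa=1/p+a/5$, and let $U_0\in\cX^a$ be admissible.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item System \eqref{C} has a unique maximal solution $U\in C([0,T^*);\cX^0)$, $T^*>0$, with $U(0)=U_0$ and, for all $T<T^*$,
\begin{align*}
t^{1-\kappa}(\ve,\varphi,\mu,q)&\in L^p(0,T;W^{2,d}\times W^{3,p}\times W^{3,p}\times W^{2,p}),\\
t^{1-\kappa}\dt(\ve,\varphi,\mu,q)&\in L^p(0,T;L^d\times W^{1,p}\times (W^{1,p'})'\times L^p).
\end{align*}
\item There are $T,C>0$ such that, for all $\tilde U_0$ near $U_0$ in $\cX^a$, the solution $\tilde U$ exists on $[0,T]$ and
\begin{equation}\label{lip}
\sup_{t\le T}\|\tilde U(t)-U(t)\|_{\cX^0}\le C\|\tilde U_0-U_0\|_{\cX^a}.
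\end{equation}
\item If $T^*<\infty$, there is no sequence $t_j\uparrow T^*$ along which $U(t_j)$ is bounded in $\cX^a$ and $(\varphi,q)(t_j)$ takes values in a fixed compact subset of $J\times I$.
\item Suppose that $U_0$ is a strict local minimizer of $E$ in $\cX^0$ among the states with the same $\int\varphi$ and $\int\beta$. Then all such states sufficiently near $U_0$ in $\cX^a$ generate global solutions, and these remain in any prescribed $\cX^0$-neighborhood of $U_0$.
\item There are smooth $U_0$ for which \textup{(ii)} is false when the norm on the right of \eqref{lip} is replaced by that of $\cX^0$.
\end{enumerate}
\end{theorem}

By Sobolev embedding, the theorem covers data in $H^{\tau-1}\times H^{\tau+1}_N\times H^\tau$ for every $\tau>d/2$, and in particular \eqref{ACdata}. No boundary condition is imposed on $q_0$ or on the initial value $\mu_0$ of \eqref{Cmu}. The same proof decides when the solution class of \cite{AC} is attained.

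\begin{corollary}\label{cor}
Let Assumption \ref{A1} hold with $\rho=m=1$, let $p>4/(4-d)$, and let $U_0$ be admissible and satisfy \eqref{ACdata}. A solution of class \eqref{ACclass} exists for some $T>0$ if and only if
\begin{equation}\label{compat}
\mu_0\in((H^1)',H^3_N)_{1-1/p,p}.
\end{equation}
It is then unique.
\end{corollary}

\begin{remark}
For $p>4$, condition \eqref{compat} implies $\mu_0\in H^2$. It fails if $q_0$ is constant and $\varphi_0\in H^3_N\setminus H^4_{\rm loc}$. It therefore has to be added to the hypotheses of \cite[Theorem 1.2]{AC}. Without it, Theorem \ref{T1} still provides a solution, and this solution has the regularity \eqref{ACclass} away from $t=0$.
\end{remark}

For large data and large times, the surface tension has to remain positive at all concentrations. Since $\sigma$ is concave and strictly decreasing, positivity forces $q_+<\infty$. We thus consider bulk energies whose chemical potential saturates.

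\begin{assumption}\label{A2}\leavevmode
\begin{enumerate}[label=(II.A\arabic*),leftmargin=*]
\item $W''$ is bounded below, and $W'$ tends to $-\infty$ and $+\infty$ at the left and right ends of $J$, respectively. The functions $\rho|_J,\eta,m$ lie between positive constants, and $\xi_2'$ is bounded.
\item $\inf_I\sigma>0$, and $G_i(0+),\gamma(0+)$ are finite. Moreover, $c_1,c_2,c_\Gamma\to0$ as $q\downarrow q_-$, and $c_1,c_2\to\infty$ as $q\uparrow q_+$.
\item\label{A23} On $I$ one has $c_\Gamma+c_\Gamma^2\gamma''(c_\Gamma)\le C$ and $|c_1-c_2|\le C\min\{1,c_1,c_2\}$.
\item\label{A24} The diffusivities $M_iG_i''$ and $M_\Gamma\gamma''$ lie between positive constants $\nu_*$ and $\nu^*$.
\end{enumerate}
\end{assumption}

\begin{theorem}[Global weak solutions of Model C]\label{T2}
Let Assumptions \ref{A1} and \ref{A2} hold. Let $\ve_0\in L^2_\sigma$ and $0\le\beta_0\in L^1$, and let $\varphi_0\in H^1$ satisfy $\varphi_0\in J$ a.e.\ and $W(\varphi_0)\in L^1$. Then \eqref{C} has a weak solution on $(0,\infty)$ with these initial values, in the sense of Definition \ref{weak}. For almost every $t>0$,
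\begin{equation}\label{EI}
E(t)+\int_0^t\!\!\int_\Omega\big(2\eta|D\ve|^2+m|\nabla\mu|^2+M|\nabla q|^2\big)\le E(0).
\end{equation}
\end{theorem}

\begin{remark}
Assumption \ref{A2} admits the quartic potential with equal densities, and the logarithmic potential on $J=(-1,1)$ with arbitrary positive densities. Condition \ref{A24} is Fick's law. For $\gamma$ one may take the Henry or Langmuir energy, for which $\sigma=\sigma_0-\exp q$ or $\sigma=\sigma_0-\log(1+\exp q)$. Choose $q_-=-\infty$ and any $q_1<q_+$ with $\sigma(q_+)>0$, and define $G_i$ through
\[
c_i(q)=K_i\exp q+c_*(q),\qquad K_1,K_2>0,
\]
where $c_*$ is smooth, non-decreasing, zero for $q\le q_1$ and unbounded as $q\uparrow q_+$. Then the model is the standard one for $q\le q_1$, and $c_*$ plays the role of surfactant stored in micelles.

We do not prove weak--strong uniqueness or global regularity for large data, and we do not claim that Assumption \ref{A2} is necessary.
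\end{remark}

\noindent\textbf{Structure of proof of the main results:}
For Theorem \ref{T1} we take the potentials $(\mu,q)$ as unknowns. The principal part is then the product of the Hessian of the energy and a diagonal diffusion operator. The symmetry of this Hessian underlies the cancellation found in the Hilbert space estimate of \cite{AC}. We show that it gives maximal regularity in every $L^r$. At the boundary the coupling vector $c_\Gamma\nabla\varphi$ is tangential, so that a reflection suffices. Time weights then admit rough data, as in \cite{PS04,LPW}.

Theorem \ref{T2} rests on two estimates. First, the dissipation by surface diffusion controls $|\nabla\sigma(q)||\nabla\varphi|$ in $L^2$, and hence $\varphi$ in $L^2(0,T;H^2)$. Second, this bound closes an estimate of Boccardo--Gallou\"et type \cite{BG} for $\nabla\beta$. Together they give compactness of $\nabla\varphi$ and $\beta$.

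Section \ref{S2} collects notation and known results. Theorem \ref{T1} and Corollary \ref{cor} are proved in Section \ref{S3}, and Theorem \ref{T2} in Section \ref{S4}.

\section{Notation and Preliminaries}\label{S2}

Function spaces refer to $\Omega$ or $\overline\Omega$. We write $Q_T=\Omega\times(0,T)$, $(\cdot,\cdot)$ for the $L^2$ product, $\|\cdot\|_r$ for the $L^r$ norm, and $\mathbb P$ for the Helmholtz projection. Let $\mathbb D_s=W^{2,s}\cap W^{1,s}_0\cap L^s_\sigma$ and $W^{-1,r}=(W^{1,r'})'$. The operator $\Div_N\colon L^r\to W^{-1,r}$ is defined by $\langle\Div_N\bF,\zeta\rangle=-(\bF,\nabla\zeta)$, and $\Delta_N=\Div_N\nabla$. The space $L^p_\kappa(0,T;X)$ has the norm $\|t^{1-\kappa}u\|_{L^p(0,T;X)}$.

\textbf{Thermodynamic identities:}
We have $g_i'=-c_i$ and $\sigma'=-c_\Gamma$. Put
\[
\omega=\textstyle\sum_i\xi_ig_i+\delta\sigma,\qquad\alpha=\sum_i\xi_ic_i'(q)+\delta c_\Gamma'(q)>0,\qquad\bb=c_\Gamma\nabla\varphi .
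\]
Then $\beta=-\partial_q\omega$ and $\alpha=\partial_q\beta$. With $\varphi,\delta$ regarded as independent variables,
\begin{equation}\label{thermo}
e=\omega+q\beta=\max_{\tilde q\in I}\big(\omega(\varphi,\delta,\tilde q)+\tilde q\beta\big),\qquad de=h\,d\varphi+\sigma\,d\delta+q\,d\beta .
\end{equation}
Consequently
\begin{gather}
\dt\beta=\alpha\dt q+\bb\cdot\nabla\dt\varphi-f_q\dt\varphi,\label{dtbeta}\\
\mathbf K:=(\mu-h)\nabla\varphi-\sigma\nabla\delta=\mu\nabla\varphi-\beta\nabla q-\nabla\omega .\label{force}
\end{gather}
If \eqref{Cmu} holds, then $\mathbf K=-\Div(\sigma\nabla\varphi\otimes\nabla\varphi)$ and $\frac d{dt}\int e=(\mu,\dt\varphi)+(q,\dt\beta)$. Equation \eqref{Cphi} gives $\dt\rho+\Div\bj=0$. Testing \eqref{Cv}, \eqref{Cphi}, \eqref{Cq} with $\ve,\mu,q$ therefore shows that strong solutions satisfy \eqref{EI} with equality. They also conserve $\int\varphi$ and $\int\beta$.

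\textbf{Maximal regularity:}
Let $X_1\hookrightarrow X_0$ densely, with both spaces reflexive. We say that $A\in\mathcal L(X_1,X_0)$ has \emph{maximal regularity} if, for some $p\in(1,\infty)$ and $\lambda\in\R$,
\[
\dt+\lambda+A\colon\{z\in W^{1,p}(\R_+;X_0)\cap L^p(\R_+;X_1):z(0)=0\}\to L^p(\R_+;X_0)
\]
is bijective. For $1/p<\kappa\le1$ put $X_\gamma=(X_0,X_1)_{\kappa-1/p,p}$ and $\mathbb F_T=L^p_\kappa(0,T;X_0)$. Let $\mathbb E_T$ consist of all $z\in L^p_\kappa(0,T;X_1)$ with $\dt z\in\mathbb F_T$. Such functions are continuous in $X_\gamma$, and we include $\sup_t\|z(t)\|_{X_\gamma}$ in the norm of $\mathbb E_T$. By Ehrling's lemma, every compact linear operator $B$ defined on $X_1$ satisfies
\begin{equation}\label{ehr}
\|Bz\|\le\eps\|z\|_{X_1}+C_\eps\|z\|_{X_0}\qquad\text{for every }\eps>0 .
\end{equation}

\begin{lemma}\label{known}
Let $1<r,s<\infty$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
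\item \textup{\cite{Do,PS04,PS}} If $A$ has maximal regularity, then for all $1<p<\infty$ and $1/p<\kappa\le1$ the map $z\mapsto(\dt z+Az,z(0))$ is an isomorphism $\mathbb E_T\to\mathbb F_T\times X_\gamma$. Its inverse is bounded uniformly in $T\le1$. Maximal regularity is preserved under perturbations $B\colon X_1\to X_0$ satisfying \eqref{ehr}.
\item \textup{\cite{DDHPV,Gr,Se}} The operator $1-\Delta_N$ has a bounded $H^\infty$-calculus of angle zero in $L^r$. Its fractional power spaces of orders $-\frac12,0,\frac12,1,\frac32$ are $W^{-1,r},L^r,W^{1,r},W^{2,r}_N,W^{3,r}_N$. In particular, $-\Delta_N\colon W^{2,r}_N\to L^r$ and $\Delta_N^2\colon W^{3,r}_N\to W^{-1,r}$ have maximal regularity.
\item \textup{\cite{AT}, \cite[Chapter 7]{PS}, \cite{Am}} For positive $c\in C^1(\overline\Omega)$, the operator $-\mathbb P(c\Delta)\colon\mathbb D_s\to L^s_\sigma$ has maximal regularity. Moreover, $(L^s_\sigma,\mathbb D_s)_{\theta,p}=B^{2\theta}_{s,p}\cap L^s_\sigma$ for $0<2\theta<1/s$ and $1\le p\le\infty$.
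\item \textup{\cite{Li}} Let $0<a'<1/2$, and equip $\mathcal D=\{\Div_N\bF+g:\bF\in C^{a'},\,g\in L^6\}$ with the quotient norm. For positive $c\in C^{a'}$ and $\tilde c\in C^0$, the operator $-\Div_N(c\nabla\,\cdot)+\tilde c$ is an isomorphism $C^{1+a'}\to\mathcal D$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{scalar}
Let $\nu,\mathbf a$ be measurable on $Q_T$ with $\nu_*\le\nu\le\nu^*$ and $|\mathbf a|\le A$, and let $1/k\le\beta_0\le k$. The problem $\dt\beta=\Div_N(\nu\nabla\beta-\beta\mathbf a)$, $\beta(0)=\beta_0$, has a unique solution in $L^2(0,T;H^1)\cap H^1(0,T;W^{-1,2})$. Its norm in this space, $\sup\beta$ and $\sup(1/\beta)$ are bounded in terms of $\nu_*,\nu^*,A,k,T,\Omega$, and $\beta>0$.
\end{lemma}

\begin{proof}
Existence, uniqueness and non-negativity follow from the energy method. The upper bound is the truncation estimate of \cite[Chapter III, \S7]{LSU}. For $u=\log(\beta+\eps)$ and $\mathbf a_\eps=\beta\mathbf a/(\beta+\eps)$ we have
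\[
\dt u-\Div_N(\nu\nabla u-\mathbf a_\eps)=\nu|\nabla u|^2-\mathbf a_\eps\cdot\nabla u\ge-A^2/(4\nu_*).
\]
The same estimate bounds $u$ from below, uniformly in $\eps\in(0,1)$.
\end{proof}

\section{The local well-posedness of Model C}\label{S3}

\subsection{Proof of Theorem \ref{T1}}
To obtain Theorem \ref{T1} and Corollary \ref{cor} together, we fix any exponents with
\begin{equation}\label{par}
1<p<\infty,\qquad 2\le s\le r<\infty,\qquad\kappa\le1,\qquad\theta:=\kappa-\frac1p>\frac d{2r},\qquad\frac ds<1+\frac dr .
\end{equation}
The unknown is $z=(\ve,\mu,q)$, and
\[
X_0=L^s_\sigma\times W^{-1,r}\times L^r,\qquad X_1=\mathbb D_s\times W^{3,r}_N\times W^{2,r}_N .
\]
Fix $0<a'<\min\{1/2,2\theta-d/r\}$. If $z\in X_\gamma$, then $q\in B^{2\theta}_{r,p}$ and $(1-\Delta_N)^{-1}\mu\in B^{1+2\theta}_{r,p}$ by Lemma \ref{known}(b) and reiteration. Hence
\begin{equation}\label{emb}
X_\gamma\hookrightarrow L^s_\sigma\times\mathcal D\times C^{a'} .
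\end{equation}

For admissible $U\in L^s_\sigma\times C^1_N\times C^0$ define $\mu$ by \eqref{Cmu}, with $\Div_N$ in place of $\Div$. Let $\cM$ be the set of those $U$ for which $z\in X_\gamma$, with the metric $\|z-\tilde z\|_{X_\gamma}+\|\varphi-\tilde\varphi\|_{C^1}$. A \emph{strong solution} is a solution $U\in C([0,T];\cM)$ of \eqref{C} with
\[
z\in\mathbb E_T,\qquad\varphi\in L^p_\kappa(0,T;W^{3,r}_N),\qquad\dt\varphi\in L^p_\kappa(0,T;W^{1,r}).
\]

\begin{theorem}\label{T3}
For each $U_0\in\cM$ there is $T>0$ such that all data in a neighborhood of $U_0$ in $\cM$ have a strong solution on $[0,T]$. The map from these data to $(z,\varphi)\in\mathbb E_T\times C([0,T];C^{1+a'})$ is Lipschitz continuous. Strong solutions are unique.
\end{theorem}

We first reformulate the problem. Since $W$ is not convex, \eqref{Cmu} need not determine $\varphi$ from $(\mu,q)$. We therefore introduce an auxiliary unknown $\phi\in W^{1,r}$, which will turn out to equal $\varphi$. Choose compact intervals $J_0\subset J$ and $I_0\subset I$ whose interiors contain the ranges of $\varphi_0$ and $q_0$. Choose $\Lambda$ with $f_\varphi+\Lambda\ge1$ on $J_0\times I_0$, and consider
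\begin{equation}\label{ell}
-\Div_N(\sigma(q)\nabla\varphi)+f(\varphi,q)+\Lambda\varphi=\mu+\Lambda\phi .
\end{equation}
If $q$ takes values in $I_0$, there is at most one solution with values in $J_0$, by monotonicity.

Write $y=(z,\phi)\in\mathcal Y:=X_\gamma\times W^{1,r}$ and $y_0=(z_0,\varphi_0)$. For $y=y_0$, equation \eqref{ell} is solved by $\varphi_0$, and $\varphi_0\in C^{1+a'}$ by \eqref{emb} and Lemma \ref{known}(d). Since $\sigma\in C^3$ and $W^{1,r}\hookrightarrow L^6$, both sides of \eqref{ell} are $C^1$ maps of $(\varphi,y)\in C^{1+a'}\times\mathcal Y$ into $\mathcal D$. By Lemma \ref{known}(d), the implicit function theorem applies. It yields a ball $\mathcal V\subset\mathcal Y$ around $y_0$ and a Lipschitz map $\Phi\colon\mathcal V\to C^{1+a'}$ such that $\varphi=\Phi(y)$ solves \eqref{ell} and $(\varphi,q)$ takes values in $J_0\times I_0$.

If also $z\in X_1$, we may test \eqref{ell} with $\zeta/\sigma(q)$ and obtain
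\begin{equation}\label{lap}
\Delta_N\varphi=\sigma^{-1}\big(\bb\cdot\nabla q+f+\Lambda(\varphi-\phi)-\mu\big).
\end{equation}
As $W^{1,r}\hookrightarrow L^{2r}$, it follows that $\varphi\in W^{2,2r}_N$. With all coefficients evaluated at $\varphi=\Phi(y)$, define
\begin{align*}
\psi&=\Div(m\nabla\mu)-\ve\cdot\nabla\varphi,\\
\chi&=\alpha^{-1}\big(\Div(M\nabla q)-\ve\cdot\nabla\beta-\bb\cdot\nabla\psi+f_q\psi\big),\\
\mathbf g&=2\eta'(\varphi)D\ve\,\nabla\varphi-(\bj\cdot\nabla)\ve-\Div(\sigma\nabla\varphi\otimes\nabla\varphi).
\end{align*}
By \eqref{dtbeta} and the time derivative of \eqref{Cmu}, a strong solution satisfies, with $\phi=\varphi$ and a modified pressure,
\begin{equation}\label{ref}
\begin{gathered}
\rho\dt\ve-\eta\Delta\ve+\nabla\pi=\mathbf g,\qquad \dt\mu=-\Div_N(\sigma\nabla\psi-\bb\chi)+f_\varphi\psi+f_q\chi,\\
\dt q=\chi,\qquad\dt\phi=\psi .
\end{gathered}
\end{equation}
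The principal part of $\chi$ is $\chi^\sharp=\alpha^{-1}(M\Delta q-m\bb\cdot\nabla\Delta\mu)$. The first three equations of \eqref{ref} thus take the form $\mathcal L(y)z=R(y)$, where
\begin{align*}
\mathcal L(y)z&=\begin{pmatrix}\mathbb P(\rho\dt\ve-\eta\Delta\ve)\\ \dt\mu+\Div_N(\sigma m\nabla\Delta\mu-\bb\chi^\sharp)-f_q\chi^\sharp\\ \dt q-\chi^\sharp\end{pmatrix},\\
R(y)&=\begin{pmatrix}\mathbb P\mathbf g\\ -\Div_N\big(\sigma(\nabla\psi-m\nabla\Delta\mu)-\bb(\chi-\chi^\sharp)\big)+f_\varphi\psi+f_q(\chi-\chi^\sharp)\\ \chi-\chi^\sharp\end{pmatrix}.
\end{align*}
In $\mathcal L(y)$ the argument $y$ enters only through the coefficients. We put $\mathcal L_0=\mathcal L(y_0)$ and $\mathcal F(y)=(\mathcal L_0-\mathcal L(y))z+R(y)$. The fixed point argument uses the following two propositions, proved in Sections \ref{SL} and \ref{SF}.

\begin{proposition}\label{PL}
The map $z\mapsto(\mathcal L_0z,z(0))$ is an isomorphism $\mathbb E_T\to\mathbb F_T\times X_\gamma$. Its inverse $\mathcal S$ is bounded uniformly in $T\le1$.
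\end{proposition}

Let $y^*=(\mathcal S(0,z_0),\varphi_0)$, and let $\Sigma$ be the closed ball of radius $\varrho$ around $y^*$ in $\mathbb Y_T=\mathbb E_T\times C([0,T];W^{1,r})$. For small $\varrho$ and $T$, its elements take values in $\mathcal V$.

\begin{proposition}\label{PF}
The map $\mathcal N(y)=(\mathcal F(y),\int_0^t\psi)$ from $\Sigma$ to $\mathbb F_T\times C([0,T];W^{1,r})$ is Lipschitz continuous, with a constant that tends to zero as $(\varrho,T)\to0$. Moreover, $\|\mathcal N(y^*)\|\to0$ as $T\to0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T3}]
For $\tilde U_0\in\cM$ consider the map
\[
y\mapsto\Big(\mathcal S(\mathcal F(y),\tilde z_0),\ \tilde\varphi_0+\int_0^t\psi\Big).
\]
Fix $\varrho$ so that its Lipschitz constant on $\Sigma$ is at most $1/2$ for all small $T$. If $T$ is small and $\tilde U_0$ is near $U_0$, it moves $y^*$ by at most $\varrho/2$. It then has a unique fixed point in $\Sigma$, which solves \eqref{ref} and is a Lipschitz function of $\tilde U_0$.

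Let $\varphi=\Phi(y)$. Uniqueness for \eqref{ell} gives $\varphi(0)=\tilde\varphi_0=\phi(0)$. Subtracting \eqref{ell} at two times and testing with the difference yields
\[
\|\varphi(t)-\varphi(t')\|_{H^1}\le C\big(\|z(t)-z(t')\|_{X_0}+\|\phi(t)-\phi(t')\|_2\big).
\]
Since $L^p_\kappa\subset L^1$, the function $\varphi$ is absolutely continuous in $H^1$. We differentiate \eqref{ell} in time and use \eqref{ref} to get
\[
-\Div_N\big(\sigma\nabla(\dt\varphi-\psi)\big)+(f_\varphi+\Lambda)(\dt\varphi-\psi)=0 .
\]
Hence $\dt\varphi=\psi=\dt\phi$ and $\varphi=\phi$. This proves \eqref{Cphi} and \eqref{Cmu}. Then \eqref{dtbeta} gives \eqref{Cq}, and $\dt\rho+\Div\bj=0$ gives \eqref{Cv}. Estimate \eqref{W3} below shows that $\varphi\in L^p_\kappa(0,T;W^{3,r}_N)$. By continuity $\partial_n\varphi(t)=0$ for all $t$, so we have a strong solution.

Conversely, for a strong solution starting at $U_0$, the pair $(z,\varphi)$ lies in $\Sigma$ for small $T$ and is a fixed point. Thus two solutions agree for a short time. Restarting at the last time up to which they agree proves uniqueness.
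\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)--(iv)]
Take $r=p$, $s=d$ and $\theta=a/5$, so that \eqref{par} holds and $\cM\subset\cX^0$. We claim that $U\mapsto z$ is locally Lipschitz from the admissible part of $\cX^a$ into $(X_0,X_1)_{a/4,\infty}$. For $\ve$, $q$ and $f(\varphi,q)$ this follows from Lemma \ref{known}(b),(c), since no trace conditions occur at this order.

It remains to treat $\Div_N\bF$ for $\bF=\sigma(q)\nabla\varphi$. Let $\|\bF\|_{C^a}\le1$ and $\bF\cdot n=0$ on $\partial\Omega$. Extend $\bF$ and $n$, and let $\bF^\eps$ be a mollification of $\bF$ at scale $\eps$. Let $\zeta_\eps$ be a cutoff for the $\eps$-neighborhood of $\partial\Omega$, with $\zeta_\eps=1$ on $\partial\Omega$ and $|\nabla\zeta_\eps|\le C/\eps$. In this neighborhood $|\bF^\eps\cdot n|\le C\eps^a$. Therefore $\bF_\eps=\bF^\eps-\zeta_\eps(\bF^\eps\cdot n)n$ is tangential on $\partial\Omega$, and
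\[
\|\Div_N(\bF-\bF_\eps)\|_{W^{-1,r}}+\eps\|\Div_N\bF_\eps\|_r\le C\eps^a .
\]
Thus $\Div_N\bF$ is bounded in $(W^{-1,r},L^r)_{a,\infty}=(W^{-1,r},W^{3,r}_N)_{a/4,\infty}$, and the claim follows.

The space $(X_0,X_1)_{a/4,\infty}$ embeds compactly into $X_\gamma$. Hence Theorem \ref{T3} gives (i) and (ii). A sequence as in (iii) would have a subsequence converging in $\cM$. The existence times along this subsequence would be bounded below, and the solution would extend beyond $T^*$.

For (iv), take a closed ball $\mathcal B\subset\cM$ of radius $\eps$ around $U_0$ on which both strict minimality and Theorem \ref{T3} hold, with existence time $T$. As $E$ does not increase, the solution starting at $U_0$ is constant. A solution that stays in $\mathcal B$ is global. Suppose that there are solutions $U_j$ with the given masses and $U_j(0)\to U_0$, which first reach distance $\eps$ from $U_0$ at times $t_j$. By continuous dependence, $t_j>T$ for large $j$. Apply Theorem \ref{T3} at time $t_j-T$. It shows that $z_j(t_j)$ is bounded in $(X_0,X_1)_{1-1/p,p}$ and $\varphi_j(t_j)$ is bounded in $C^{1+a'}$. Since $\kappa<1$, a subsequence of $U_j(t_j)$ converges in $\cM$. Its limit has distance $\eps$ from $U_0$, the same masses, and energy at most $E(U_0)$. This contradicts strict minimality.
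\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $r=s=2$ and $\kappa=1$. Then \eqref{par} amounts to $p>4/(4-d)$. Under \eqref{compat} we have $U_0\in\cM$. The resulting strong solution satisfies \eqref{ACclass}, because
\[
\dt^2\varphi=\Delta_N\dt\mu-\Div_N\dt(\varphi\ve)\in L^p(0,T;(H^3_N)').
\]
Conversely, for a solution of class \eqref{ACclass}, the trace theorem shows that $\ve,\nabla\varphi,q$ are continuous on $\overline{Q_T}$. Hence \eqref{Cmu} gives $\mu\in W^{1,p}(0,T;W^{-1,2})$, and \eqref{Cphi} gives $\Delta_N\mu\in L^p(0,T;H^1)$. So $z\in\mathbb E_T$, the solution is a strong solution, and $z(0)\in X_\gamma$.
\end{proof}

\subsection{Local Lipschitz continuity of \texorpdfstring{$\mathcal F$}{F}}\label{SF}
For distinct $y,\tilde y\in\mathcal V$ with $z,\tilde z\in X_1$ put
\[
\Theta=1+\|z\|_{X_1}+\|\tilde z\|_{X_1}+\frac{\|z-\tilde z\|_{X_1}}{\|y-\tilde y\|_{\mathcal Y}} .
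\]
We say that a quantity $F(y)$ has \emph{order $\ell\ge0$} in a Banach space if, in its norm,
\[
\|F(y)\|\le C(1+\|z\|_{X_1})^\ell,\qquad\|F(y)-F(\tilde y)\|\le C\Theta^\ell\|y-\tilde y\|_{\mathcal Y}.
\]
Orders add under bounded bilinear maps. Below, $\mathfrak c$ stands for any $C^1$ function of $(\varphi,\nabla\varphi,q)$. It has order $0$ in $C^0$, by \eqref{emb} and the Lipschitz continuity of $\Phi$.

\begin{lemma}\label{order}
$R$ has order less than $1$ in $X_0$, and $\psi$ has order $1$ in $W^{1,r}$. Moreover,
\begin{equation}\label{W3}
\|\Phi(y)\|_{W^{3,r}}\le C(1+\|z\|_{X_1}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\max\{\theta,1/2\}<\vartheta<1$. By reiteration, $z$ has order $(\vartheta-\theta)/(1-\theta)$ in
\[
(X_0,X_1)_{\vartheta,1}\hookrightarrow B^{2\vartheta}_{s,1}\times B^{4\vartheta-1}_{r,1}\times B^{2\vartheta}_{r,1}.
\]
Take $\vartheta$ close to $1$. Since $d/s<1+d/r$, both $\nabla\ve$ and $\nabla^2\mu$ have order less than $1$ in $L^r$.

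Next take $\vartheta$ slightly less than $(1+\theta)/2$. The order is then less than $1/2$, and \eqref{par} gives
\[
4\vartheta-1>2\vartheta>1+\frac d{2r}>\frac ds-\frac d{2r}.
\]
By Sobolev embedding, $\ve,\mu,\nabla\mu,\nabla q$ have order less than $1/2$ in $L^{2r}$. So does $\nabla\ve$ in $L^{s^*}$, where $1/s^*=1/s-1/(2r)$. By \eqref{lap}, every entry of
\[
Z=(1,\ve,\nabla\mu,\nabla q,\nabla^2\varphi)
\]
therefore has order less than $1/2$ in $L^{2r}$.

We have $\psi=m\Delta\mu+(m'\nabla\mu-\ve)\cdot\nabla\varphi$, and $\nabla M,\nabla\beta$ are sums of terms $\mathfrak cZ$. Hence each of $\psi$, $\nabla\psi-m\nabla\Delta\mu$ and $\chi-\chi^\sharp$ is a sum of terms of the types
\[
\mathfrak c\,\nabla^2\mu,\qquad\mathfrak c\,\nabla\ve,\qquad\mathfrak c\,ZZ .
\]
All of these have order less than $1$ in $L^r$. Similarly, $\mathbf g$ is a sum of terms $\mathfrak cZ$ and $\mathfrak cZ\nabla\ve$, which have order less than $1$ in $L^s$. This proves the assertions on $R$ and $\psi$. Finally, the gradient of the right side of \eqref{lap} is a sum of terms $\mathfrak c\nabla^2q$, $\mathfrak cZZ$, $\mathfrak c\mu Z$, $\mathfrak c\phi Z$ and $\mathfrak c\nabla\phi$. They have order at most $1$ in $L^r$, which gives \eqref{W3}.
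\end{proof}

\begin{proof}[Proof of Proposition \ref{PF}]
Let $y,\tilde y\in\Sigma$ and $\varrho,T\le1$. By the definition of $\Theta$,
\[
\big\|\,\Theta\,\|y-\tilde y\|_{\mathcal Y}\big\|_{L^p_\kappa(0,T)}\le C\|y-\tilde y\|_{\mathbb Y_T}.
\]
For $\ell<1$ we have $\Theta^\ell\le\eps\Theta+C_\eps$. Lemma \ref{order} thus gives, for every $\eps>0$,
\[
\|R(y)-R(\tilde y)\|_{\mathbb F_T}\le(C\eps+C_\eps T^{1/p})\|y-\tilde y\|_{\mathbb Y_T}.
\]
H\"older's inequality gives $\|\cdot\|_{L^1(0,T)}\le CT^\theta\|\cdot\|_{L^p_\kappa(0,T)}$, so $y\mapsto\int_0^t\psi$ has Lipschitz constant $CT^\theta$.

Up to the operators $\mathbb P$ and $\Div_N$, the term $(\mathcal L_0-\mathcal L(y))z$ is a sum of products of $\mathfrak c(y_0)-\mathfrak c(y)$ with $\dt\ve$, $\Delta\ve$, $\nabla\Delta\mu$ or $\Delta q$. Its Lipschitz constant is therefore at most
\[
C\sup_{y\in\Sigma}\Big(\sup_{t\le T}\|y(t)-y_0\|_{\mathcal Y}+\|z\|_{L^p_\kappa(0,T;X_1)}+\|\dt z\|_{\mathbb F_T}\Big)\le C\varrho+o(1)\qquad\text{as }T\to0 .
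\]
The statement on $\mathcal N(y^*)$ follows from the absolute continuity of the integral.
\end{proof}

\subsection{Linearized System}\label{SL}
Let $Y_0=W^{-1,r}\times L^r$ and $Y_1=W^{3,r}_N\times W^{2,r}_N$.

\begin{lemma}\label{MR}
Let $m,M\in C(\overline\Omega)$ be positive. Let $H$ be a continuous field of symmetric positive definite $(d+1)\times(d+1)$ matrices on $\overline\Omega$, such that $(n(x),0)$ is an eigenvector of $H(x)$ for each $x\in\partial\Omega$. For $w=(\mu,q)\in Y_1$ define
\[
\mathcal Aw=(\Div_N\mathbf G,\,-G_0),\qquad\text{where }(\mathbf G,G_0)=H\,(m\nabla\Delta\mu,\,M\Delta q).
\]
Then $\mathcal A\colon Y_1\to Y_0$ has maximal regularity.
\end{lemma}

\begin{proof}
Write $|w|_j$ for the norm of $L^r(\R;Y_j)$. We show that, uniformly in $\lambda\ge1$,
\begin{equation}\label{apriori}
|w|_1\le C\big(|(\dt+\lambda+\mathcal A)w|_0+|w|_0\big)\qquad\text{for }w\in W^{1,r}(\R;Y_0)\cap L^r(\R;Y_1).
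\end{equation}

\emph{Step 1: constant coefficients on $\R^d$.}
Let $(F_1,F_2)=(\dt+\lambda+\mathcal A)w$, and let $(\tau,\bk)$ be the Fourier variables. Then
\[
(\Gamma+S^*HS)\begin{pmatrix}m|\bk|^3\hat\mu\\M|\bk|^2\hat q\end{pmatrix}=\begin{pmatrix}|\bk|^{-1}\hat F_1\\\hat F_2\end{pmatrix},\qquad\Gamma=(\lambda+i\tau)\begin{pmatrix}m^{-1}|\bk|^{-4}&0\\0&M^{-1}|\bk|^{-2}\end{pmatrix},
\]
where $S\colon\mathbb C^2\to\mathbb C^{d+1}$ is the isometry $S(u_1,u_2)=(iu_1\bk/|\bk|,u_2)$. The matrix $S^*HS$ is Hermitian, uniformly positive and homogeneous of degree zero, and $\operatorname{Re}\Gamma\ge0$. Hence both $\mathsf N=(\Gamma+S^*HS)^{-1}$ and $\Gamma\mathsf N=1-S^*HS\,\mathsf N$ are bounded.

Any product of the operators $\tau\partial_\tau$ and $k_j\partial_{k_j}$ maps $S^*HS$ to a bounded matrix, and maps $\Gamma$ to $B\Gamma$ with a bounded diagonal matrix $B$. By the rule for differentiating an inverse, it maps $\mathsf N$ to a bounded matrix. All bounds are independent of $\lambda$. The Marcinkiewicz theorem \cite[Chapter IV]{St} shows that $\mathsf N$ is a multiplier on $L^r(\R^{1+d})$. After a smooth cutoff in $\bk$, this bounds the high frequency part of $w$ by $|(F_1,F_2)|_0$. The low frequency part is bounded by $|w|_0$. This proves \eqref{apriori} on $\R^d$.

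\emph{Step 2: constant coefficients on $\{x_d>0\}$.}
Since $\partial_d\mu=\partial_dq=0$ on the boundary, the even extension of $w$ belongs to $W^{3,r}(\R^d)\times W^{2,r}(\R^d)$. By the eigenvector condition, $H$ commutes with the sign change of the $d$-th component. Thus, for the extended function, the $d$-th component of $\mathbf G$ is odd, while its other components and $G_0$ are even. Using test functions $\zeta(x',x_d)+\zeta(x',-x_d)$, we see that the extension solves the equation on $\R^d$ with the evenly extended right side. So Step 1 applies.

\emph{Step 3: localization.}
Near a boundary point write $\Omega=\{x_d>g(x')\}$, with $g\in C^3$, $g(0)=0$ and $\nabla g(0)=0$. We use a chart which preserves the normal direction, as in \cite{Sch}:
\[
\Psi(x',x_d)=\big(x'-x_d(\nabla g)_{x_d}(x'),\ x_d+g(x')\big),
\]
where the subscript denotes mollification at scale $x_d$. This map is $C^3$ up to $x_d=0$, with $D\Psi(0)=\mathrm{Id}$ and $\partial_d\Psi(x',0)=(-\nabla g,1)$. It therefore preserves the Neumann conditions.

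Let $w$ be supported near the point. Transform the equation, dividing test functions by the Jacobian. The result is the equation of Step 2, with coefficients frozen at the point, and two errors. The first is of top order, and its norm in $\mathcal L(Y_1,Y_0)$ tends to zero with the diameter of the support. The second consists of terms with fewer derivatives on $w$ or on the test function. It is compact from $Y_1$ to $Y_0$, since $W^{1,r}\hookrightarrow L^r\hookrightarrow W^{-1,r}$ compactly on bounded sets. By \eqref{ehr}, both errors can be absorbed. Thus \eqref{apriori} holds for $w$ supported near any given boundary point. Step 1 gives the same near interior points.

Choose a finite $C^3$ partition of unity $(\zeta_j)$ subordinate to these neighborhoods with $\partial_n\zeta_j=0$. It is obtained by normalizing cutoffs that are even in $x_d$ in the charts. The commutators $[\mathcal A,\zeta_j]$ are compact for the same reason as above. Summing the estimates for $\zeta_jw$ and using \eqref{ehr} proves \eqref{apriori}.

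\emph{Step 4: solvability.}
Young's convolution inequality gives
\[
\lambda|w|_0\le|(\dt+\lambda)w|_0\le|(\dt+\lambda+\mathcal A)w|_0+C|w|_1 .
\]
For large $\lambda$, \eqref{apriori} therefore yields $|w|_1+|\dt w|_0\le C|(\dt+\lambda+\mathcal A)w|_0$. Extending by zero, we obtain this estimate for functions on $\R_+$ with $w(0)=0$. The hypotheses hold along the segment from $(H,m,M)$ to $(\mathrm{Id},1,1)$, and by compactness of the segment the constants are uniform. At its end $\mathcal A=\operatorname{diag}(\Delta_N^2,-\Delta_N)$. Lemma \ref{known}(b) and the method of continuity finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PL}]
All coefficients are evaluated at $y_0$. The last two rows of $\mathcal L_0$ equal $\dt+\mathcal A$, up to the term $f_q\chi^\sharp$, where
\begin{equation}\label{H}
H=\begin{pmatrix}H_{11}&-\bb/\alpha\\-\bb^T/\alpha&1/\alpha\end{pmatrix},\qquad H_{11}=\sigma\,\mathrm{Id}+\frac{\bb\otimes\bb}\alpha .
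\end{equation}
The quadratic form of $H$ at $(\mathbf P,P_0)$ is $\sigma|\mathbf P|^2+\alpha^{-1}(P_0-\bb\cdot\mathbf P)^2$, which is positive definite. On $\partial\Omega$ we have $\bb\cdot n=c_\Gamma\partial_n\varphi_0=0$, so $H(n,0)=\sigma(n,0)$. The map $w\mapsto f_q\chi^\sharp$ is bounded into $L^r$, hence compact into $W^{-1,r}$. Lemmas \ref{MR} and \ref{known}(a) thus cover these two rows.

For the first row and $\bu\in L^s$, let $\Pi\bu\in W^{1,s}$ be the mean-free solution of $\Div_N(\rho^{-1}\nabla\Pi\bu)=\Div_N\bu$. Put $\mathbb P_\rho\bu=\bu-\rho^{-1}\nabla\Pi\bu\in L^s_\sigma$. The equation $\mathbb P(\rho\dt\ve-\eta\Delta\ve)=\bF$ is equivalent to
\[
\dt\ve-\mathbb P_\rho(\rho^{-1}\eta\Delta\ve)=\mathbb P_\rho(\rho^{-1}\bF).
\]
The operator $\bu\mapsto\mathbb P_\rho\bu-\mathbb P\bu=\mathbb P(\Pi\bu\,\nabla\rho^{-1})$ is compact on $L^s$. So Lemma \ref{known}(a),(c) applies.
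\end{proof}

\subsection{The endpoint \texorpdfstring{$a=0$}{a=0}}
At frequency $N$, the phase field relaxes in time $N^{-4}$, while the surfactant diffuses in time $N^{-2}$. At intermediate times the response of $\nabla\varphi$ to a change of $q_0$ is a singular integral, which is unbounded on $C^0$.

\begin{proof}[Proof of Theorem \ref{T1}(v)]
We may assume $0\in\Omega$. Let $U_0=(0,\varphi_0,q_0)$ be admissible, with $q_0$ constant, $\varphi_0$ smooth and constant near $\partial\Omega$, and $\nabla\varphi_0(0)\ne0$. Suppose that \eqref{lip} holds with $\cX^0$ on the right. Fix $\varsigma\in C_c^\infty(\R^d)$, and let $\tilde U$ be the solution with $q_0$ replaced by $q_0+\eps_N\varsigma(Nx)$.

The initial values of $\mu$ lie in $W^{2,p}_N$ and depend continuously on $\eps_N$ there. So Theorem \ref{T3} also applies with $\theta=2/3$, and by uniqueness it gives the same solutions. Let $\eps_N\to0$ sufficiently fast. Then, on a fixed time interval, $\ve,\nabla\mu,\nabla q$ and their counterparts for $\tilde U$ are bounded in a H\"older space, uniformly in $N$. By \eqref{lap} and Schauder estimates, $\nabla^2\varphi$ is bounded too.

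For any quantity $F$ write $\dot F=(\tilde F-F)/\eps_N$, and let $\bF=\sigma\nabla\varphi$. By our supposition,
\[
\|\dot\ve\|_d+\|\dot\varphi\|_{C^1}+\|\dot q\|_\infty\le C\|\varsigma\|_\infty,
\]
with $C$ independent of $t,N,\varsigma$. The differences satisfy
\begin{align*}
\dt\dot\beta&=\Div\big(M\nabla\dot q+\dot M\nabla\tilde q-\dot\beta\tilde\ve-\beta\dot\ve\big),\\
\dt\dot\varphi&=\Div\big(m\nabla(\dot f-\Div\dot\bF)+\dot m\nabla\tilde\mu-\dot\varphi\tilde\ve-\varphi\dot\ve\big).
\end{align*}
Test these with $N^d\zeta(N^3t,Nx)$, where $\zeta\in C_c^\infty([0,\infty)\times\R^d)$, and integrate all derivatives off the dotted quantities. Each term with no time derivative and at most two space derivatives of $\zeta$ is $O(1/N)$. For the terms containing $\dot\ve$ this follows from H\"older's inequality.

Pass to weak-$*$ limits of $\dot\beta,\dot q,\dot\varphi,\nabla_x\dot\varphi,\dot\bF$ in the variables $(N^3t,Nx)$. From now on $\alpha,\bb,\sigma$ denote the values at the origin. The limit of $\dot\varphi$ is constant in space, and the limit $\mathbf P$ of $\nabla_x\dot\varphi$ is curl-free. By the first equation, the limit of $\dot\beta$ is $\alpha\varsigma$ at all times. Linearizing \eqref{const}, we see that up to spatial constants the limit of $\dot q$ is $\varsigma-\bb\cdot\mathbf P/\alpha$, and that of $\dot\bF$ is $H_{11}\mathbf P-\bb\varsigma$. In the second equation take $\zeta$ with zero spatial mean, so that the time derivative term vanishes in the limit. We obtain
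\[
\nabla\Delta\Div(H_{11}\mathbf P-\bb\varsigma)=0 .
\]

After averaging in time we may assume that $\mathbf P$ is independent of time. Let $\mathcal T$ be the Fourier multiplier with symbol $\bk\,(\bb\cdot\bk)/(\bk\cdot H_{11}\bk)$. The Fourier transform of the bounded function $\mathbf P-\mathcal T\varsigma$ is supported at the origin, so this function is constant. As $\mathcal T\varsigma$ vanishes at infinity,
\[
\|\mathcal T\varsigma\|_\infty\le2\|\mathbf P\|_\infty\le2C\|\varsigma\|_\infty\qquad\text{for all }\varsigma\in C_c^\infty(\R^d).
\]
Hence the symbol is the Fourier transform of a finite measure, and so is continuous at $0$. But it is homogeneous of degree zero, vanishes for $\bk\perp\bb$, and does not vanish for $\bk=\bb$. This is a contradiction.
\end{proof}

\section{The global weak solvability of Model C}\label{S4}

In this section Assumption \ref{A2} holds as well. The functions $c_i,c_\Gamma,g_i,\sigma$ extend continuously to $q_-$. Since $q_+<\infty$ and $(g_2-g_1)'=c_1-c_2$, both $\sigma$ and $g_2-g_1$ are bounded. For $(\varphi,\delta,\beta)\in\R\times[0,\infty)^2$, the formula for $\beta$ in \eqref{const} determines a unique $q\in[q_-,q_+)$. It depends continuously on $(\varphi,\delta,\beta)$, and $q=q_-$ exactly when $\beta=0$. Thus $\sigma$, $h=\xi_2'(g_2-g_1)$ and $e$ are continuous functions of $(\varphi,\delta,\beta)$. The first two are bounded, and \eqref{thermo} gives
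\begin{equation}\label{growth}
c\,\delta-C(1+\beta)\le e\le C(1+\delta+\beta),\qquad c>0 .
\end{equation}
Where $\beta>0$, the chain rule and \ref{A24} give
\begin{equation}\label{flux}
M\nabla q=\nu(\nabla\beta-\mathbf B),\qquad\nu=\frac M\alpha\in[\nu_*,\nu^*],\qquad\mathbf B=c_\Gamma\nabla\delta+(c_2-c_1)\xi_2'\nabla\varphi .
\end{equation}
By \ref{A23} and \ref{A24} we have $c_\Gamma^2\le CM_\Gamma$, and therefore
\begin{equation}\label{key}
|\nabla\sigma(q)|^2|\nabla\varphi|^2\le CM|\nabla q|^2 .
\end{equation}

\begin{definition}\label{weak}
A weak solution consists of $\ve,\varphi,\mu$ and a measurable $q$ with values in $[q_-,q_+)$, such that $\varphi\in J$ a.e.\ and, for all $T>0$,
\begin{gather*}
\ve\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;H^1_0),\qquad\varphi\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2_N),\qquad\mu\in L^2(0,T;H^1),\\
W'(\varphi)\in L^2(Q_T),\qquad\beta\in L^\infty(0,T;L^1)\cap L^{3/2}(Q_T),\qquad M\nabla q\in L^{9/8}(Q_T).
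\end{gather*}
We require $\vartheta(q)\in L^2(0,T;H^1)$ for all $\vartheta\in C^1_c(I)$. This defines $\nabla q$ on $\{\beta>0\}$; on $\{\beta=0\}$ we put $M\nabla q=0$ and $M|\nabla q|^2=0$. Finally, $\mu=-\Div_N(\sigma\nabla\varphi)+f$, and
\begin{align*}
\iint\rho\ve\cdot\dt\bu+(\ve\otimes\bj-2\eta D\ve+\sigma\nabla\varphi\otimes\nabla\varphi):\nabla\bu&=-(\rho(\varphi_0)\ve_0,\bu(0)),\\
\iint\varphi\,\dt\zeta+(\varphi\ve-m\nabla\mu)\cdot\nabla\zeta&=-(\varphi_0,\zeta(0)),\\
\iint\beta\,\dt\zeta+(\beta\ve-M\nabla q)\cdot\nabla\zeta&=-(\beta_0,\zeta(0))
\end{align*}
for all $\bu\in C^1_c([0,\infty);\mathbb D_2)$ and $\zeta\in C^1_c([0,\infty)\times\overline\Omega)$.
\end{definition}

We use a Galerkin approximation for $\ve$ and $\varphi$, and solve the equation for $\beta$ exactly. Exhaust $J$ by increasing compact intervals $J_n$, with $W'<0$ at the left and $W'>0$ at the right endpoint. Let $W_n\in C^1(\R)$ equal $W+1/n$ on $J_n$ and be affine on either side. Then $W_n\ge1/n$, $W_n''\ge-C$, and $L_n=\|W_n''\|_\infty$ is finite. Let $\mathsf Y_n\subset C^2$ be spanned by the Neumann eigenfunctions with eigenvalue at most $n+L_n^2$, and let $P_n$ be the orthogonal projection onto it. This choice ensures that
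\begin{equation}\label{proj}
\|(1-P_n)W_n'(\varphi)\|_2\le\|\nabla\varphi\|_2\qquad\text{for }\varphi\in H^1 .
\end{equation}
Let $V_k\subset C^1$ be spanned by the first $k$ Stokes eigenfunctions. Extend $\rho|_J$ to $\tilde\rho\in C^2_b(\R)$ with $\inf\tilde\rho>0$.

For the initial values, project $\ve_0$ onto $V_k$ and truncate $\beta_0$ to $[1/k,k]$. Choose $\varphi_{0k}\in\bigcup_n\mathsf Y_n$, with values in a compact subset of $J$, such that $\varphi_{0k}\to\varphi_0$ in $H^1$ and $W(\varphi_{0k})\to W(\varphi_0)$ in $L^1$. To obtain it, truncate $\varphi_0$, apply the Neumann heat semigroup for a short time, and project. We always take $n\ge k$ so large that $\varphi_{0k}\in\mathsf Y_n$ and $\varphi_{0k}(\overline\Omega)\subset J_n$.

We seek $\ve(t)\in V_k$, $\varphi(t),\mu(t)\in\mathsf Y_n$ and $\beta>0$ such that, for all $\bu\in V_k$ and $\zeta\in\mathsf Y_n$,
\begin{subequations}\label{G}
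\begin{align}
\tfrac d{dt}(\tilde\rho\ve,\bu)-(\ve\otimes\bj-2\eta D\ve,\nabla\bu)&=(\mathbf K,\bu)+\tfrac12\mathcal R(\ve\cdot\bu),\label{Gv}\\
(\dt\varphi,\zeta)&=(\varphi\ve-m\nabla\mu,\nabla\zeta),\label{Gphi}\\
(\mu,\zeta)&=(\sigma\nabla\varphi,\nabla\zeta)+(\sigma W_n'(\varphi)+h,\zeta),\label{Gmu}\\
\dt\beta&=\Div_N(M\nabla q-\beta\ve).\label{Gb}
\end{align}
\end{subequations}
Here $\delta=\frac12|\nabla\varphi|^2+W_n(\varphi)$, the potential $q$ is determined by $(\varphi,\delta,\beta)$, $\mathbf K$ is given by \eqref{force}, and
\[
\bj=\tilde\rho(\varphi)\ve-\rho'm\nabla\mu,\qquad\mathcal R(\zeta)=(\dt\tilde\rho(\varphi),\zeta)-(\bj,\nabla\zeta).
\]
The term with $\mathcal R$ compensates for the defect in the mass balance; a correction of this kind is used in \cite{AGW}.

\begin{proposition}\label{Papp}
System \eqref{G} has a solution on $[0,k]$ for which $(\ve,\varphi)$ is Lipschitz in time and $\beta$ is as in Lemma \ref{scalar}. It conserves $\int\varphi$ and $\int\beta$. It satisfies \eqref{EI} with equality, where $E$ is formed with $\tilde\rho$ and $W_n$.
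\end{proposition}

\begin{proposition}\label{Pest}
Put $\varpi(\beta)=\beta^{1/2}(1+\beta)^{1/12}$. For each $T$, the following are bounded uniformly for large $k\ge T$ and $n$:
\begin{gather*}
\ve,\ \nabla\varphi\ \text{ in }L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\qquad\mu\ \text{ in }L^2(0,T;H^1),\qquad\dt\varphi\ \text{ in }L^2(0,T;W^{-1,2}),\\
W_n'(\varphi),\ \sqrt M\nabla q,\ \frac{|\nabla\beta|+|M\nabla q|}{\varpi(\beta)}\ \text{ in }L^2(Q_T),\qquad\delta\ \text{ in }L^{5/3}(Q_T),\qquad\beta\ \text{ in }L^{3/2}(Q_T).
\end{gather*}
For fixed $k$,
\begin{equation}\label{res}
\int_0^k\sup\big\{|\mathcal R(\ve\cdot\bu)|:\bu\in V_k,\ \|\bu\|_2\le1\big\}\,dt\to0\qquad\text{as }n\to\infty .
\end{equation}
\end{proposition}

We will use the following consequence of H\"older's inequality and $H^1\hookrightarrow L^6$:
\begin{equation}\label{interp}
L^\infty(0,T;L^\ell)\cap L^2(0,T;H^1)\hookrightarrow L^{2+2\ell/3}(Q_T).
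\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $n=n(k)$ so that the integral in \eqref{res} is at most $1/k$, and index the solutions by $k$. Along a diagonal subsequence, the quantities in Proposition \ref{Pest} converge weakly for every $T$.

\emph{Step 1: the phase field.}
By the Aubin--Lions lemma, $\varphi_k\to\varphi$ in $L^2(0,T;H^1)$, and we may assume that $\varphi_k$ and $\nabla\varphi_k$ converge a.e. Where $\varphi\notin J$ we have $|W_n'(\varphi_k)|\to\infty$. By Fatou's lemma, $\varphi\in J$ a.e. Hence $W_n'(\varphi_k)\rightharpoonup W'(\varphi)$ in $L^2(Q_T)$, and $\delta_k\to\delta$ a.e.\ and in $L^1(Q_T)$.

\emph{Step 2: the surfactant.}
Since $\varpi(\beta_k)$ is bounded in $L^{18/7}$, both $\nabla\beta_k$ and $M_k\nabla q_k$ are bounded in $L^{9/8}(Q_T)$. By \eqref{interp}, $\ve_k$ is bounded in $L^{10/3}$, so $\beta_k\ve_k$ is bounded in $L^{30/29}(Q_T)$. Equation \eqref{Gb} and the Aubin--Lions lemma give $\beta_k\to\beta$ in $L^1(Q_T)$ and, for a subsequence, a.e. Thus $q_k,\sigma_k,h_k,e_k$ converge a.e.\ to the corresponding functions of $(\varphi,\delta,\beta)$. By \eqref{growth}, $e_k\to e$ in $L^1(Q_T)$.

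The mobility $M$ is bounded below when $q$ lies in a compact subset of $I$. So $\vartheta(q_k)\rightharpoonup\vartheta(q)$ in $L^2(0,T;H^1)$ for $\vartheta\in C_c^1(I)$. By Egorov's theorem, $\{\beta>0\}$ is exhausted by sets on which $(\varphi_k,\delta_k,q_k)$ converges uniformly within a compact subset of $\R\times[0,\infty)\times I$. On each such set $\nabla q_k\rightharpoonup\nabla q$ in $L^2$ and $M_k\to M$ uniformly. This identifies the weak limit of $M_k\nabla q_k$ on $\{\beta>0\}$, and gives lower semicontinuity of $\iint M|\nabla q|^2$. On the remaining set,
\[
\iint_{\{\beta=0\}}|M_k\nabla q_k|\le C\|\varpi(\beta_k)\|_{L^2(\{\beta=0\})}\to0 .
\]

\emph{Step 3: the velocity.}
The terms $\ve_k\otimes\bj_k$ and $\mathbf K_k$ are bounded in $L^1(Q_T)$. For fixed $\bu\in V_j$, equation \eqref{Gv} therefore bounds $(\tilde\rho_k\ve_k,\bu)$ in $W^{1,1}(0,T)$. So these functions converge to $(\rho\ve,\bu)$ in $L^2(0,T)$. The component of $\ve_k$ orthogonal to $V_j$ tends to zero in $L^2(Q_T)$ as $j\to\infty$, uniformly in $k$. It follows that $\iint\tilde\rho_k|\ve_k|^2\to\iint\rho|\ve|^2$. As $\tilde\rho_k\to\rho$ a.e.\ between positive bounds, $\ve_k\to\ve$ in $L^2(Q_T)$.

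\emph{Step 4: the equations.}
We can now pass to the limit in \eqref{G} for test functions in $V_j$, $\mathsf Y_j$ and $C^1$, respectively. In particular,
\[
\mathbf K_k=(\mu_k-\sigma_kW_n'(\varphi_k)-h_k)\nabla\varphi_k-\sigma_k\nabla^2\varphi_k\nabla\varphi_k
\]
converges weakly in $L^1$ to $\mathbf K=(\mu-f)\nabla\varphi-\sigma\nabla^2\varphi\nabla\varphi$. Testing the limit of \eqref{Gmu} with $\bu\cdot\nabla\varphi\in H^1$ shows that $(\mathbf K,\bu)=(\sigma\nabla\varphi\otimes\nabla\varphi,\nabla\bu)$. By density we obtain the identities of Definition \ref{weak}. The energies converge at $t=0$ by \eqref{growth}, and for a subsequence at almost every $t$ by Steps 2 and 3. Lower semicontinuity of the dissipation gives \eqref{EI}.
\end{proof}

\subsection{Existence of approximate solutions}

\begin{proof}[Proof of Proposition \ref{Papp}]
Eliminate $\mu$ by \eqref{Gmu}, and eliminate $\dt\varphi$ from \eqref{Gv} by \eqref{Gphi}. Since $\inf\tilde\rho>0$, the mass matrix is invertible. By \eqref{flux}, the system becomes
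\[
\tfrac d{dt}(\ve,\varphi)=\mathcal G(\ve,\varphi,\beta),\qquad\dt\beta=\Div_N(\nu\nabla\beta-\beta\mathbf a),\qquad\mathbf a=\ve+\nu\mathbf B/\beta .
\]
The map $\mathcal G$ depends on $\beta$ only through the bounded continuous functions $\sigma$ and $h$. Moreover, $c_\Gamma\le\beta/\delta\le n\beta$ and $|c_2-c_1|\le C\min\{c_1,c_2\}\le C\beta$. Thus $\mathcal G$ and $\mathbf a$ are bounded, uniformly in $\beta>0$, when $(\ve,\varphi)$ ranges over a ball of $V_k\times\mathsf Y_n$.

In $\mathcal G,\nu,\mathbf a$ replace $(\ve,\varphi)$ by its radial retraction onto a large ball, and let $C_1$ be the resulting bound in Lemma \ref{scalar}. Consider the closed convex set
\[
C([0,k];V_k\times\mathsf Y_n)\times\{\beta\in L^2(Q_k):C_1^{-1}\le\beta\le C_1\}.
\]
Given an element, evaluate $\mathcal G,\nu,\mathbf a$ at it, integrate $\mathcal G$ in time, and solve the linear equation for $\beta$. This maps the set into itself. The range is relatively compact by the Arzel\`a--Ascoli theorem and the Aubin--Lions lemma. The map is continuous, because along a subsequence of a convergent sequence the coefficients converge boundedly a.e., and the linear problem is uniquely solvable. Schauder's theorem gives a fixed point.

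Until the retraction becomes active, the fixed point solves \eqref{G} and conserves both masses. The function $e(\varphi,\delta,\beta)$ is $C^2$ for $\delta,\beta>0$, and $\varphi,\delta$ are Lipschitz in $(x,t)$. Mollifying $\beta$ in time, we deduce from \eqref{thermo} and \eqref{Gmu} that
\[
\frac d{dt}\int_\Omega e=(\mu,\dt\varphi)+\langle\dt\beta,q\rangle=-(\mu\nabla\varphi-\beta\nabla q,\ve)-\int_\Omega\big(m|\nabla\mu|^2+M|\nabla q|^2\big).
\]
Taking $\bu=\ve(t)$ in \eqref{Gv} gives
\[
\frac d{dt}\int_\Omega\frac{\tilde\rho}2|\ve|^2+\int_\Omega2\eta|D\ve|^2=(\mathbf K,\ve).
\]
By \eqref{force}, the sum is the energy identity. Together with \eqref{growth} and mass conservation, it bounds $\|\ve\|_2+\|\varphi\|_{H^1}$ independently of the ball. If the ball is large enough, the retraction is never active.
\end{proof}

\subsection{Uniform estimates}

\begin{proof}[Proof of Proposition \ref{Pest}]
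The energy identity, \eqref{growth} and Korn's inequality give the bounds on $\ve$, $\nabla\mu$ and $\sqrt M\nabla q$. They also bound $\delta,\beta$ in $L^\infty(0,T;L^1)$ and $\varphi$ in $L^\infty(0,T;H^1)$. Since $\|\nabla P_n\zeta\|_2\le\|\nabla\zeta\|_2$, we have $\|\dt\varphi\|_{W^{-1,2}}\le\|\varphi\ve-m\nabla\mu\|_2$, which is bounded in $L^2(0,T)$.

\emph{Step 1: the mean of $\mu$.}
We argue as in \cite{KNP}. The means $\bar\varphi$ lie in a compact subset of $J$. By the sign of $W'$ near the ends of $J$,
\[
W_n'(\varphi)(\varphi-\bar\varphi)\ge c|W_n'(\varphi)|-C .
\]
Testing \eqref{Gmu} with $\varphi-\bar\varphi$ thus gives $\|W_n'(\varphi)\|_1\le C(1+\|\nabla\mu\|_2)$. Testing with $1$ then gives $\|\mu\|_{H^1}\le C(1+\|\nabla\mu\|_2)$. Hence
\[
\Xi:=1+\|\mu\|_{H^1}+\|\sqrt M\nabla q\|_2
\]
is bounded in $L^2(0,T)$.

\emph{Step 2: second derivatives of $\varphi$.}
Equation \eqref{Gmu} says that $\mu=P_n\hat\mu$, where
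\[
\hat\mu=-\sigma\Delta\varphi-\nabla\sigma\cdot\nabla\varphi+\sigma W_n'(\varphi)+h .
\]
Testing it with $-\Delta\varphi\in\mathsf Y_n$ and using \eqref{key} bounds $\Delta\varphi$, and then $\hat\mu$:
\[
\|\Delta\varphi\|_2+\|\hat\mu\|_2\le C\big(\Xi+\|W_n'(\varphi)\|_2\big).
\]
Next, integration by parts, $W_n''\ge-C$ and \eqref{proj} give
\[
c\|W_n'(\varphi)\|_2^2-C\le(\hat\mu,W_n'(\varphi))\le\|\mu\|_2\|W_n'(\varphi)\|_2+\|\hat\mu\|_2\|\nabla\varphi\|_2 .
\]
Combining the two estimates, we find $\|\varphi\|_{H^2}+\|W_n'(\varphi)\|_2\le C\,\Xi$. Since
\begin{equation}\label{graddelta}
|\nabla\delta|\le|\nabla\varphi|\big(|\nabla^2\varphi|+|W_n'(\varphi)|\big),
\end{equation}
the function $\sqrt\delta$ is bounded in $L^2(0,T;H^1)$. So \eqref{interp} bounds $\delta$ in $L^{5/3}(Q_T)$.

\emph{Step 3: the gradient of $\beta$.}
We have $c_\Gamma^2|\nabla\varphi|^2\le C\beta$ and $|c_2-c_1|^2\le C\beta$ by \ref{A23}. Hence \eqref{graddelta} gives
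\[
|\mathbf B|^2\le C\beta\big(|\nabla^2\varphi|^2+|W_n'(\varphi)|^2+|\nabla\varphi|^2\big).
\]
By Step 2, $\mathbf B/\varpi(\beta)$ is bounded in $L^2(Q_T)$. Define $\Upsilon$ by $\Upsilon''=\varpi^{-2}$ and $\Upsilon(1)=\Upsilon'(1)=0$. Then $0\le\Upsilon(\beta)\le C(1+\beta)$. Test \eqref{Gb} with $\Upsilon'(\beta)$. The transport term vanishes, and \eqref{flux} yields
\[
\frac d{dt}\int_\Omega\Upsilon(\beta)+\frac{\nu_*}2\int_\Omega\frac{|\nabla\beta|^2}{\varpi(\beta)^2}\le\frac{\nu^*}2\int_\Omega\frac{|\mathbf B|^2}{\varpi(\beta)^2}.
\]
This bounds $\nabla\beta/\varpi(\beta)$, and hence $M\nabla q/\varpi(\beta)$, in $L^2(Q_T)$. It follows that $(1+\beta)^{5/12}$ is bounded in $L^\infty(0,T;L^{12/5})\cap L^2(0,T;H^1)$. By \eqref{interp} it is bounded in $L^{18/5}(Q_T)$, which bounds $\beta$ in $L^{3/2}(Q_T)$.

\emph{Step 4: the mass defect.}
Let $\hat\rho=\tilde\rho-\rho$, which vanishes on $J$. By \eqref{Gphi},
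\[
\mathcal R(\zeta)=\rho'\big(\varphi\ve-m\nabla\mu,\nabla(P_n-1)\zeta\big)+(\dt\varphi,\hat\rho'(\varphi)\zeta)-(\hat\rho(\varphi)\ve,\nabla\zeta).
\]
For fixed $k$, the products $\zeta=\ve\cdot\bu$ in \eqref{res} lie in a bounded subset of a finite-dimensional subspace of $C^1$. So $(P_n-1)\zeta\to0$ in $H^1$ uniformly, and the first term contributes $o(1)$. The other two contribute at most
\[
C_k\big\|(1+|\varphi|+|\nabla\varphi|)\mathbf 1_{\{\varphi\notin J\}}\big\|_{L^2(Q_k)} .
\]
The first factor is bounded in $L^{10/3}(Q_k)$. The measure of $\{\varphi\notin J\}$ tends to zero, because $\inf_{\R\setminus J}|W_n'|\to\infty$ while $W_n'(\varphi)$ is bounded in $L^2(Q_k)$. This proves \eqref{res}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} H.~Abels and S.~Chen. Local well-posedness of a diffuse interface two-phase flow model with surfactants. arXiv:2610.03342, 2026.
\bibitem{AGG} H.~Abels, H.~Garcke, and G.~Gr\"un. Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities. \emph{Math. Models Methods Appl. Sci.}, 22:1150013, 2012.
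\bibitem{AGLW} H.~Abels, H.~Garcke, K.~F. Lam, and J.~Weber. Two-phase flow with surfactants: diffuse interface models and their analysis. In \emph{Transport Processes at Fluidic Interfaces}, pages 255--270. Birkh\"auser, 2017.
\bibitem{AGW} H.~Abels, H.~Garcke, and J.~Weber. Existence of weak solutions for a diffuse interface model for two-phase flow with surfactants. \emph{Commun. Pure Appl. Anal.}, 18:195--225, 2019.
\bibitem{AT} H.~Abels and Y.~Terasawa. On Stokes operators with variable viscosity in bounded and unbounded domains. \emph{Math. Ann.}, 344:381--429, 2009.
\bibitem{Am} H.~Amann. On the strong solvability of the Navier--Stokes equations. \emph{J. Math. Fluid Mech.}, 2:16--98, 2000.
\bibitem{BG} L.~Boccardo and T.~Gallou\"et. Non-linear elliptic and parabolic equations involving measure data. \emph{J. Funct. Anal.}, 87:149--169, 1989.
\bibitem{BPS} D.~Bothe, J.~Pr\"uss, and G.~Simonett. Well-posedness of a two-phase flow with soluble surfactant. In \emph{Nonlinear Elliptic and Parabolic Problems}, pages 37--61. Birkh\"auser, 2005.
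\bibitem{DDHPV} R.~Denk, G.~Dore, M.~Hieber, J.~Pr\"uss, and A.~Venni. New thoughts on old results of R.~T. Seeley. \emph{Math. Ann.}, 328:545--583, 2004.
\bibitem{DGW} A.~Di Primio, M.~Grasselli, and H.~Wu. Well-posedness for a Navier--Stokes--Cahn--Hilliard system for incompressible two-phase flows with surfactant. arXiv:2201.09022, 2022.
\bibitem{Do} G.~Dore. $L^p$ regularity for abstract differential equations. In \emph{Functional Analysis and Related Topics, 1991}, Lecture Notes in Math. 1540, pages 25--38. Springer, 1993.
\bibitem{GLS} H.~Garcke, K.~F. Lam, and B.~Stinner. Diffuse interface modelling of soluble surfactants in two-phase flow. \emph{Commun. Math. Sci.}, 12:1475--1522, 2014.
\bibitem{GGKT} M.-H. Giga, Y.~Giga, N.~Kajiwara, and K.~Tsuda. Remarks on temperature-dependent Cahn--Hilliard equations. arXiv:2610.13140, 2026.
\bibitem{GOW} M.~Grasselli, B.~Ouyang, and H.~Wu. Well-posedness of strong solutions for a thermodynamically consistent diffuse-interface model for incompressible two-phase flows with a soluble surfactant. arXiv:2610.10009, 2026.
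\bibitem{Gr} P.~Grisvard. \emph{Elliptic Problems in Nonsmooth Domains}. Pitman, 1985.
\bibitem{KNP} N.~Kenmochi, M.~Niezg\'odka, and I.~Paw\l ow. Subdifferential operator approach to the Cahn--Hilliard equation with constraint. \emph{J. Differential Equations}, 117:320--356, 1995.
\bibitem{LSU} O.~A. Lady\v zenskaja, V.~A. Solonnikov, and N.~N. Ural'ceva. \emph{Linear and Quasilinear Equations of Parabolic Type}. Amer. Math. Soc., 1968.
\bibitem{LPW} J.~LeCrone, J.~Pr\"uss, and M.~Wilke. On quasilinear parabolic evolution equations in weighted $L_p$-spaces II. \emph{J. Evol. Equ.}, 14:509--533, 2014.
\bibitem{Li} G.~M. Lieberman. \emph{Oblique Derivative Problems for Elliptic Equations}. World Scientific, 2013.
\bibitem{OGW} B.~Ouyang, M.~Grasselli, and H.~Wu. Global weak solutions of a thermodynamically consistent diffuse interface model for nonhomogeneous incompressible two-phase flows with a soluble surfactant. arXiv:2505.18662, 2025.
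\bibitem{PS04} J.~Pr\"uss and G.~Simonett. Maximal regularity for evolution equations in weighted $L_p$-spaces. \emph{Arch. Math.}, 82:415--431, 2004.
\bibitem{PS} J.~Pr\"uss and G.~Simonett. \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}. Birkh\"auser, 2016.
\bibitem{Sch} K.~Schumacher. A chart preserving the normal vector and extensions of normal derivatives in weighted function spaces. \emph{Czechoslovak Math. J.}, 59:637--648, 2009.
\bibitem{Se} R.~Seeley. Interpolation in $L^p$ with boundary conditions. \emph{Studia Math.}, 44:47--60, 1972.
\bibitem{St} E.~M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton Univ. Press, 1970.
\end{thebibliography}
\end{document}
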